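\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HR}{\mathcal{H}_R}
\newcommand{\ER}{\mathcal{E}_R}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BR}{\boldsymbol{B}_R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmb}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Distance sets of Euclidean amalgamation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite metric space is {\em Euclidean} if it is isometric to a subset of the Hilbert space $\ell_2$, and a {\em simplex} if that subset is affinely independent. Let $R$ be a set of non-negative reals containing $0$.

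We prove three results. (1) The simplices with distances in $R$ have the amalgamation property exactly when $R$ is dense in $[0,\infty)$ or any two positive elements of $R$ differ by a factor of at least $2$. (2) We determine the sets $R$ for which the Euclidean spaces with distances in $R$ have the amalgamation property. If one of those spaces is affinely dependent, the squares of the elements of $R$ have to be the non-negative part of a vector space over a subfield of the reals. (3) A closed homogeneous subspace of $\ell_2$ which embeds all simplices with distances in its own distance set is ultrametric or isometric to $\ell_2$.
\end{abstract}

\section{Introduction}

Hilbert space $\ell_2$ is {\em homogeneous}: each isometry between two of its finite subsets is the restriction of an isometry of the whole space onto itself. We ask what remains of this when only the distances in a prescribed set $R$ are allowed. For which $R$ is there a homogeneous subspace of $\ell_2$ with distance set $R$ containing every simplex, or every finite Euclidean space, with distances in $R$? For countable $R$, Fra\"{\i}ss\'e's theorem \cite{Fr} turns this into a question about amalgamation.

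For arbitrary metric spaces the amalgamation question was answered by Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS}. The finite metric spaces with distances in $R$ amalgamate if and only if pairs of triangles with a common side do. This is the {\em 4-values condition}, and a great variety of sets satisfy it.

The Euclidean classes appear in Nguyen Van Th\'e's study of Fra\"{\i}ss\'e classes of metric spaces \cite{Ng}. There the distance set is taken to be countable and dense. The simplices then form a Fra\"{\i}ss\'e class, whose limit has completion $\ell_2$. The same memoir treats the ultrametric classes, which are Euclidean by \cite{TV,Le}. We know of no earlier determination of the distance sets for which the Euclidean classes amalgamate. It cannot be made by testing configurations of bounded size, see Example~\ref{ex:finite}.

Throughout, $0\in R\subseteq[0,\infty)$ and $R\neq\{0\}$. We write $\dist(M)$ for the set of distances of a metric space $M$.

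\begin{defin}
$\ER$ is the class of finite Euclidean spaces $A$ with $\dist(A)\subseteq R$, and $\HR$ is the class of simplices in $\ER$.
\end{defin}

\begin{defin}
A class $\K$ of finite metric spaces has the {\em amalgamation property} if for all $B,C\in\K$ with a common non-empty subspace $A$ there are isometric embeddings of $B$ and $C$ into one member of $\K$ which agree on $A$. The amalgamation is {\em disjoint} if the two images meet only in the image of $A$.
\end{defin}

\begin{defin}
$R$ satisfies the {\em gap condition} if $2r\leq s$ for all $r<s$ in $R$. It satisfies the {\em strict gap condition} if $2r<s$ for all $r<s$ in $R$. We call $R$ {\em dense} if it is dense in $[0,\infty)$.
\end{defin}

Our results are the following.

\begin{thmb}\label{A} (See Theorem \ref{thm:simplices}.)
$\HR$ has the amalgamation property if and only if $R$ is dense or satisfies the gap condition. In both cases $\HR$ has disjoint amalgamation.
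\end{thmb}

Under the gap condition $\HR$ consists of ultrametric spaces, so both sufficient conditions lead to the classes of \cite{Ng}. What is new is that there are no others. Two positive distances with ratio strictly between $1$ and $2$ force a dense set of distances. Once affinely dependent spaces are admitted, algebra enters.

\begin{thmb}\label{B} (See Theorem \ref{thm:all}.)
$\ER$ has the amalgamation property if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $R$ satisfies the strict gap condition.
\item[(b)] $R$ is dense and every member of $\ER$ is a simplex.
\item[(c)] There are a subfield $F$ of $\RR$ and an $F$-subspace $V$ of $\RR$ such that $\{r^2\mid r\in R\}=V\cap[0,\infty)$ and the kernel of each positive semidefinite symmetric matrix with entries in $V$ is spanned by vectors with entries in $F$.
\end{enumerate}
\end{thmb}

Every subfield $V=F$ satisfies (c). There are other solutions, and the next theorem shows that the condition on kernels has arithmetic content.

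\begin{thmb}\label{C} (See Theorem \ref{thm:theta}.)
Let $\theta$ be an irrational real and $R=\{\sqrt v\mid 0\leq v\in\QQ+\QQ\theta\}$. Then $\ER$ fails the amalgamation property if and only if $\theta$ is a totally real algebraic number of degree at least $3$.
\end{thmb}

For complete spaces only one dense set survives. The ultrametric spaces $\BR$ below are described in Section \ref{sec:complete}.

\begin{thmb}\label{D} (See Theorem \ref{thm:complete}.)
Let $M$ be a closed homogeneous subspace of $\ell_2$ with at least two points and let $R=\dist(M)$. If $M$ embeds every member of $\HR$, then either $M$ is isometric to $\ell_2$, or $R$ satisfies the gap condition and $M$ is isometric to $\BR$. All these spaces occur.
\end{thmb}

New distances are obtained by placing two points over a common simplex, an idea going back to Beckman and Quarles \cite{BQ}. The parameter $\lambda$ in Lemma~\ref{lem:close} is the usual one for two-distance sets, see \cite{LRS}. The memoir \cite{Ng} also considers a class of subsets of the unit sphere. We do not classify its distance sets, and Example~\ref{ex:sphere} shows that the answer is different there.

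\section{Notation and one-point amalgamation}

We use the following classical facts, see \cite{Bl,Sch}. An isometry between finite subsets of $\ell_2$ extends to an affine isometry of $\ell_2$ onto itself. We therefore regard finite Euclidean spaces as subsets of $\ell_2$, and their affine dependencies are well defined. A separable metric space embeds into $\ell_2$ if all its finite subspaces do.

It is convenient to work with squared distances. Let
\[
T=\{r^2\mid 0<r\in R\}.
\]
Expanding the squares shows:
\begin{equation}\label{eq:const}
\text{if } \sum_i c_i=0 \text{ and } \sum_i c_ia_i=0, \text{ then } \sum_i c_i\|z-a_i\|^2 \text{ does not depend on } z.
\end{equation}

Let $A\subseteq\ell_2$ be finite and non-empty. The {\em foot} of a point $p$ over $A$ is its orthogonal projection $p'$ onto the affine hull $\aff A$. Its {\em height} is $\|p-p'\|$.

\begin{lem}\label{lem:foot}
Two points have the same distances to the points of $A$ if and only if they have the same foot and height. If $A$ is a simplex with $n$ points, then
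\[
(y,h)\mapsto(\|y-a\|^2+h^2)_{a\in A}
\]
is a homeomorphism of $\aff A\times(0,\infty)$ onto an open subset of $\RR^n$.
\end{lem}
\begin{proof}
A point $p$ with foot $y$ and height $h$ has $\|p-a\|^2=\|y-a\|^2+h^2$. Fix $a_0\in A$. The differences $\|p-a\|^2-\|p-a_0\|^2$ are affine functions of $y$ with linear parts $-2\langle y,a-a_0\rangle$. They determine $y$, and for a simplex they are affine coordinates on $\aff A$. Finally $h^2=\|p-a_0\|^2-\|y-a_0\|^2$.
\end{proof}

\begin{defin}
For points $p,q$ with feet $p',q'$ and heights $h,k$ over $A$ let
\[
J(A,p,q)=\bigl[\,\|p'-q'\|^2+(h-k)^2,\ \|p'-q'\|^2+(h+k)^2\,\bigr].
\]
\end{defin}

\begin{lem}\label{lem:interval}
Let $\tilde p$ and $\tilde q$ range over the points having the same distances to the points of $A$ as $p$ and $q$ respectively. Then $\|\tilde p-\tilde q\|^2$ ranges over $J(A,p,q)$. If $A$ is a simplex and $h,k>0$, then $A\cup\{\tilde p,\tilde q\}$ is a simplex with $|A|+2$ points exactly when this value is interior to $J(A,p,q)$.
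\end{lem}
\begin{proof}
We have $\tilde p=p'+hu$ and $\tilde q=q'+kv$, where $u,v$ are arbitrary unit vectors orthogonal to $\aff A$. Thus
\[
\|\tilde p-\tilde q\|^2=\|p'-q'\|^2+h^2+k^2-2hk\langle u,v\rangle .
\]
Affine independence is equivalent to $u\neq\pm v$.
\end{proof}

\begin{defin}
An {\em $R$-class} is a class $\K$, closed under subspaces and isometric copies, with $\HR\subseteq\K\subseteq\ER$.
\end{defin}

Lemma \ref{lem:interval} gives the next statement at once.

\begin{lem}\label{lem:force}
Let $\K$ be an $R$-class with the amalgamation property and let $A\cup\{p\}$ and $A\cup\{q\}$ be in $\K$. If $p$ and $q$ differ in foot or in height, then $T$ meets $J(A,p,q)$.
\end{lem}

\begin{lem}\label{lem:onepoint}
To verify the amalgamation property, or disjoint amalgamation, for an $R$-class it suffices to consider $|B\setminus A|=|C\setminus A|=1$.
\end{lem}
\begin{proof}
Use induction on $|B\setminus A|+|C\setminus A|$. We may assume that both differences are non-empty and that $|C\setminus A|\geq2$. Choose $A\subsetneq C'\subsetneq C$. Amalgamate $B$ and $C'$ over $A$ and let $D$ be the union of the two images. Since $|D\setminus C'|\leq|B\setminus A|$, we can then amalgamate $D$ and $C$ over $C'$. If both steps are disjoint, so is the result.
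\end{proof}

The following lemma is known, see \cite{Le,Ng}. We include its short proof.

\begin{lem}\label{lem:ultra}
Every finite ultrametric space is a simplex. The finite ultrametric spaces with distances in $R$ have disjoint amalgamation.
\end{lem}
\begin{proof}
Let the distances be $0=r_0<r_1<\dots<r_n$ and put $B_j(x)=\{y\mid\de(x,y)<r_j\}$. Take orthonormal vectors $e_{j,B}$, one for each $j\geq 1$ and each such ball $B$, and send $x$ to
\[
\sum_{j=1}^n\sqrt{(r_j^2-r_{j-1}^2)/2}\;e_{j,B_j(x)} .
\]
If $\de(x,y)=r_i$, then $B_j(x)\neq B_j(y)$ exactly for $j\leq i$. So the map is isometric. The images are linearly independent because $B_1(x)=\{x\}$.

Given one-point extensions $A\cup\{p\}$ and $A\cup\{q\}$, put
\[
\de(p,q)=\min_{a\in A}\max\{\de(p,a),\de(q,a)\}.
\]
If the minimum is attained at $a_0$, then for all $a\in A$
\[
\de(p,a)\leq\max\{\de(p,a_0),\de(a_0,q),\de(q,a)\}=\max\{\de(p,q),\de(q,a)\},
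\]
and likewise with $p$ and $q$ exchanged. The third ultrametric inequality holds by definition. The induction of Lemma \ref{lem:onepoint} completes the proof.
\end{proof}

\section{The gap condition}

In the next four lemmas $\K$ is an $R$-class with the amalgamation property. Multiplying all distances by a constant affects none of the statements, and we do so freely.

\begin{lem}\label{lem:close}
Let $\alpha,\beta\in T$ with $\alpha<\beta\leq2\alpha$ and let $\lambda=\beta/(\beta-\alpha)$. Then $T$ meets $(\alpha,\beta)$. It also meets
\[
\Bigl[\frac{\beta m}{\lambda^2},\ \frac{\beta(m+2)}{\lambda^2}\Bigr]
\]
for every integer $m$ with $1\leq m\leq\lambda^2$.
\end{lem}
\begin{proof}
We have $\lambda\geq2$. Rescale so that $\beta=2\lambda$ and $\alpha=2\lambda-2$. Let $k=\lfloor\lambda^2\rfloor$ and $\varphi=\lambda^2-k\in[0,1)$. Since $k>\lambda^2-1>\lambda$, we can choose $n\geq2k$ so that
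\[
\eta:=\varphi+\frac{(k-\lambda)^2}{n}\qquad\text{satisfies}\qquad 0<\eta<\frac{1+\varphi}{2}.
\]
Let $A=\{\sqrt\lambda\,e_i\mid 1\leq i\leq n\}$, a regular simplex with squared side $\beta$. Put $c=(\lambda-k)/n$. For $U\subseteq\{1,\dots,n\}$ with $|U|=k$ let
\[
y_U=\frac1{\sqrt\lambda}\sum_{i=1}^n\bigl(1_U(i)+c\bigr)e_i,\qquad p_U=y_U+\sqrt{\eta/\lambda}\;e_{n+1}.
\]
The coordinates of $y_U$ add up to $\sqrt\lambda$, so $y_U$ is the foot of $p_U$. Moreover
\[
\|p_U\|^2=\frac{k+2ck+nc^2+\lambda^2-k+nc^2}{\lambda}=\lambda+\frac{2c(k+nc)}{\lambda}=\lambda+2c .
\]
Hence
\[
\|p_U-\sqrt\lambda\,e_i\|^2=2\lambda+2c-2\bigl(1_U(i)+c\bigr)=2\lambda-2\cdot1_U(i)\in\{\alpha,\beta\},
\]
and $A\cup\{p_U\}\in\HR$.

For $1\leq m\leq k$ choose $U,U'$ with $|U\setminus U'|=m$. Then $\|y_U-y_{U'}\|^2=2m/\lambda$, and by Lemma \ref{lem:force} the set $T$ meets
\[
J(A,p_U,p_{U'})=\frac2\lambda\,[m,\ m+2\eta].
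\]
As $2/\lambda=\beta/\lambda^2$ and $\eta<1$, this proves the second assertion.

For the first take $m=k-1$. Then $m>\lambda^2-2\geq\lambda^2-\lambda$ and $m+2\eta<k+\varphi=\lambda^2$. So the interval lies in $(2\lambda-2,2\lambda)=(\alpha,\beta)$.
\end{proof}

\begin{lem}\label{lem:middle}
If $\alpha,\beta\in T$ and $2\alpha<\beta<\frac83\alpha$, then $T$ meets $(\alpha,\beta)$.
\end{lem}
\begin{proof}
Let $\alpha=1$. Let $k$ be the largest integer with $k(\beta-2)<\beta$. Then $k\geq4$. Take a regular simplex $A$ with $k$ vertices and squared side $\beta$. Its squared circumradius is $\varrho^2=\beta(k-1)/(2k)$, which is less than $1$.

Above the centre of $A$ place a point $p$ at squared distance $1$ from all vertices and a point $q$ at squared distance $\beta$ from all vertices. Call their heights $h$ and $H$. Maximality of $k$ gives $1\leq\beta k/(2(k+1))$. Therefore
\[
0<h^2=1-\varrho^2\leq\frac{\beta}{2k(k+1)},\qquad H^2=\beta-\varrho^2=\frac{\beta(k+1)}{2k}.
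\]
It follows that $h^2+H^2=1+\beta/k$ and $2hH\leq\beta/k$, so
\[
J(A,p,q)\subseteq[1,\ 1+2\beta/k]\subseteq[1,\beta).
\]
Since $h<H$, we may assume by amalgamation that $A\cup\{p,q\}\in\K$ and $p\neq q$. If $\|p-q\|^2>1$ we are done.

Otherwise $1$ is the left endpoint of $J(A,p,q)$, so $p$ lies in the affine hull of the regular simplex $A'=A\cup\{q\}$. Being at distance $1$ from all its vertices, $p$ is its centre. Let $q_1$ be at squared distance $\beta$ from all vertices of $A'$. Then $J(A',p,q_1)=\{\beta-1\}$. Lemma \ref{lem:force} gives $\beta-1\in T$, and $1<\beta-1<\beta$.
\end{proof}

\begin{lem}\label{lem:far}
If $\alpha,\beta\in T$ and $\frac83\alpha\leq\beta<4\alpha$, then $T$ meets $(\beta,\frac{19}8\beta]$.
\end{lem}
\begin{proof}
Let $\alpha=1$ and $A=\{0,e_1\}$. Take $p$ and $q$ with feet $(1-\beta/2)e_1$ and $(\beta/2)e_1$, both of squared height $\beta-\beta^2/4>0$. Their squared distances to $0$ and $e_1$ are $1,\beta$ and $\beta,1$ respectively. Hence $T$ meets
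\[
J(A,p,q)=[(\beta-1)^2,\ 2\beta+1].
\]
For $\beta\geq\frac83$ we have $(\beta-1)^2>\beta$ and $2\beta+1\leq\frac{19}8\beta$.
\end{proof}

\begin{lem}\label{lem:double}
If $R$ is dense in $(0,\rho)$, then $R$ is dense in $(0,2\rho)$.
\end{lem}
\begin{proof}
Let $0<r<\rho$. Choose $d\in R$ with $0<d<\min\{r,\rho-r\}$ and let $A=\{\pm\frac d2e_1\}$. The distances from $re_1$ to the points of $A$ lie in $(0,\rho)$. By Lemma \ref{lem:foot} there are points $p$ with $A\cup\{p\}\in\HR$ whose foot $p'$ is arbitrarily close to $re_1$ and whose height $h>0$ is arbitrarily small. Then $A\cup\{-p\}\in\HR$ as well, and $T$ meets
\[
J(A,p,-p)=\bigl[\,4\|p'\|^2,\ 4\|p'\|^2+4h^2\,\bigr].
\]
So $2r$ is in the closure of $R$.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $\K$ be an $R$-class with the amalgamation property. Then either $R$ is dense, or $R$ satisfies the gap condition and $\K$ is the class of finite ultrametric spaces with distances in $R$.
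\end{thm}
\begin{proof}
Suppose that the gap condition fails, so that $T$ contains $\alpha<\beta<4\alpha$. Since $\frac{19}8<\frac83$, Lemma \ref{lem:far} allows us to assume $\beta<\frac83\alpha$. By Lemmas \ref{lem:close} and \ref{lem:middle} there is $\gamma\in T\cap(\alpha,\beta)$. One of the ratios $\gamma/\alpha$ and $\beta/\gamma$ is at most $\sqrt{\beta/\alpha}$.

Repeating this step gives nested intervals $[\alpha_n,\beta_n]$ with distinct endpoints in $T$ and $\beta_n/\alpha_n\to1$. They shrink to a point $\sigma\geq\alpha>0$, and $\lambda_n=\beta_n/(\beta_n-\alpha_n)$ tends to infinity.

Let $0<s<\sigma$. For large $n$ the integer $m=\lfloor s\lambda_n^2/\beta_n\rfloor$ lies between $1$ and $\lambda_n^2$. By Lemma \ref{lem:close} there is an element of $T$ within $2\beta_n/\lambda_n^2$ of $s$. Hence $T$ is dense in $(0,\sigma)$, and repeated use of Lemma \ref{lem:double} shows that $R$ is dense.

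Now suppose that the gap condition holds. If $\K$ contains a triangle with sides $a\leq b<c$, then $2b\leq c\leq a+b\leq 2b$. So the triangle consists of three collinear points with distances $b,b,2b$. Apply Lemma \ref{lem:force} to $A=\{0,be_1\}$, $p=-be_1$ and $q=2be_1$. It gives $3b\in R$, contradicting the gap condition for $2b<3b$. Thus all members of $\K$ are ultrametric. Conversely, $\K\supseteq\HR$ contains all finite ultrametric spaces with distances in $R$, by Lemma \ref{lem:ultra}.
\end{proof}

\begin{thm}\label{thm:simplices}
$\HR$ has the amalgamation property if and only if $R$ is dense or satisfies the gap condition. In both cases $\HR$ has disjoint amalgamation.
\end{thm}
\begin{proof}
Necessity is contained in Theorem \ref{thm:dichotomy}.

Let $R$ be dense. If $A\cup\{p\}$ and $A\cup\{q\}$ are simplices with $p,q\notin A$, both heights are positive. So $T$ meets the interior of $J(A,p,q)$, and Lemmas \ref{lem:interval} and \ref{lem:onepoint} apply.

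Let $R$ satisfy the gap condition. A triangle in $\HR$ with sides $a\leq b\leq c$ has $c<a+b\leq2b$, so $c=b$. Now Lemma \ref{lem:ultra} applies.
\end{proof}

\section{Affinely dependent spaces}

\begin{defin}
A {\em circuit} is an affinely dependent set $\{a_0,\dots,a_n\}$ whose proper subsets are affinely independent. Its {\em coefficients} are numbers $c_0,\dots,c_n$, not all zero, with $\sum c_i=0$ and $\sum c_ia_i=0$.
\end{defin}

For a circuit $n\geq2$. The coefficients are all non-zero and are unique up to a common factor.

\begin{lem}\label{lem:coset}
Let $T$ be dense in $(0,\infty)$. Suppose that each $\tau>0$ has a neighbourhood $I$ such that $u+u'-u''\in T$ for all $u,u',u''\in T\cap I$. Then $T$ is the positive part of a coset of a dense subgroup of $(\RR,+)$.
\end{lem}
\begin{proof}
Let $(\tau-2\epsilon,\tau+2\epsilon)\subseteq I$ and choose $u\in T$ with $|u-\tau|<\epsilon$. Put
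\[
\Delta=\{\delta\in(-\epsilon,\epsilon)\mid u+\delta\in T\}.
\]
By hypothesis $\Delta=-\Delta$, and $\Delta$ contains every sum of two of its elements which lies in $(-\epsilon,\epsilon)$.

The group $V$ generated by $\Delta$ is dense, and $V\cap(-\epsilon,\epsilon)=\Delta$. To see the latter, take a sum of elements of $\Delta$ with value in $(-\epsilon,\epsilon)$. Two terms of opposite sign can be merged into one element of $\Delta$. Once all terms have the same sign, all partial sums lie in $(-\epsilon,\epsilon)$ and hence in $\Delta$. So $T$ coincides with the coset $u+V$ near $\tau$.

A dense subgroup of $\RR$ is generated by its elements in any neighbourhood of $0$. Hence two cosets of dense subgroups which coincide on a non-empty open interval are equal. The coset attached to $\tau$ is therefore locally constant in $\tau$, and so is constant on $(0,\infty)$.
\end{proof}

\begin{lem}\label{lem:group}
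Let $R$ be dense and let $\ER$ have the amalgamation property and contain a circuit. Then $T=V\cap(0,\infty)$ for a subgroup $V$ of $(\RR,+)$. The coefficients of every circuit in $\ER$ satisfy $(c_j/c_i)V\subseteq V$ for all $i,j$.
\end{lem}
\begin{proof}
Let $C=\{a_0,\dots,a_n\}$ be any circuit in $\ER$ and let
\[
D=\bigl\{(\|z-a_i\|^2)_{0\leq i\leq n}\mid z\notin\aff C\bigr\}.
\]
By (\ref{eq:const}), $D$ lies in a hyperplane $\Pi=\{t\mid\sum c_it_i=\kappa\}$. The coordinates $t_1,\dots,t_n$ parametrize $\Pi$, so $D$ is open in $\Pi$ by Lemma \ref{lem:foot}. We have:
\begin{equation}\label{eq:closure}
\text{if $n$ coordinates of a point of $D$ lie in $T$, then so does the remaining one.}
\end{equation}
Indeed, let $j$ be the remaining index and $A=C\setminus\{a_j\}$. The point $a_j$ has height $0$ over $A$, so $J(A,a_j,z)=\{\|z-a_j\|^2\}$, and Lemma \ref{lem:force} applies.

We check the hypothesis of Lemma \ref{lem:coset}. Let $\tau>0$. A point $z$ with foot $a_0$ and height $\sqrt\tau$ gives $t\in D$ with $t_0=\tau$. After a small change of $t_1,\dots,t_n$ within $D$ we may assume $t_2,\dots,t_n\in T$. Keep $t_3,\dots,t_n$ fixed and list only the first three coordinates. For $u,u',u''\in T$ close to $\tau$ define $w''$, $v$, $w$, $x$ in turn by requiring
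\[
(u'',w'',t_2),\qquad(u',w'',v),\qquad(u,w,t_2),\qquad(x,w,v)
\]
to lie in $\Pi$. These four points are close to $t$, so they lie in $D$. By (\ref{eq:closure}) the numbers $w'',v,w,x$ are all in $T$. The first two points give $c_2(v-t_2)=c_0(u''-u')$ and the last two give $c_2(v-t_2)=c_0(u-x)$. Hence $x=u+u'-u''$, as required. So $T$ is the positive part of a coset of a dense group $V$, and $V$ is determined by $T$.

By density and (\ref{eq:closure}) there is $t\in D$ with all coordinates in $T$. Let $i\neq j$ and let $\delta\in V$ be small. Adding $\delta$ to $t_j$ and $-(c_j/c_i)\delta$ to $t_i$ gives another point of $D$. By (\ref{eq:closure}) we get $(c_j/c_i)\delta\in V$. The small elements generate $V$, so $(c_j/c_i)V\subseteq V$.

Finally let $s_i=\|a_0-a_i\|^2$. Then $s\in\Pi$, $s_0=0$ and $s_1,\dots,s_n\in T$. Therefore
\[
t_0=-\sum_{i=1}^n\frac{c_i}{c_0}\,(t_i-s_i)\in V .
\]
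As $t_0\in T$, the coset is $V$ itself.
\end{proof}

\begin{thm}\label{thm:all}
$\ER$ has the amalgamation property if and only if one of the conditions (a), (b), (c) of Theorem \ref{B} holds.
\end{thm}
\begin{proof}
Let $\ER$ have the amalgamation property. If $R$ is not dense, then by Theorem \ref{thm:dichotomy} the gap condition holds and all members of $\ER$ are ultrametric. This excludes positive $r$ with $r,2r\in R$, so (a) holds.

Suppose that $R$ is dense and (b) fails. Then $\ER$ contains a circuit. Let $V$ be given by Lemma \ref{lem:group} and let
\[
F=\{\mu\in\RR\mid\mu V\subseteq V\},
\]
a subring of $\RR$. Let $\mu\in F\setminus\{0,1\}$ and $0<r\in R$. The points $0$, $re_1$, $\mu re_1$ have squared distances $r^2$, $\mu^2r^2$, $(1-\mu)^2r^2$, all in $T$. They form a circuit with coefficients $\mu-1$, $-\mu$, $1$. Lemma \ref{lem:group} gives $1/\mu\in F$. So $F$ is a field and $V$ is a vector space over it.

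Let $G$ be positive semidefinite with entries in $V$. It is the Gram matrix of vectors $u_1,\dots,u_n$, and its kernel is the space of linear relations among them. The set $\{0,u_1,\dots,u_n\}$ is in $\ER$, as its squared distances are in $V$.

Choose a basis of the span among the $u_i$ and let $A$ consist of this basis and $0$. Each remaining $u_j$ is an affine combination of the simplex $A$. Either $u_j\in A$, or $u_j$ forms a circuit with the points of $A$ occurring in that combination. In both cases the coefficients of the combination lie in $F$. The resulting relations span the kernel of $G$, so (c) holds.

For the converse, note that under (a) a triangle with sides $a\leq b\leq c$ has $c\leq2b$ and hence $c=b$. Thus under (a) or (b) we have $\ER=\HR$, and Theorem \ref{thm:simplices} applies.

Assume (c). Then $V$ is a non-zero vector space over $\QQ$, so $R$ is dense. Let $A\cup\{p\}$ and $A\cup\{q\}$ be in $\ER$, with $p,q\notin A$. If both heights are positive, then $T$ meets $J(A,p,q)$ and Lemma \ref{lem:interval} gives an amalgam.

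Otherwise we may assume $p\in\aff A$ and $0\in A$. The Gram matrix of $A\cup\{p\}$ has entries in $V$, since $\frac12\in F$. Its kernel contains a vector whose coordinate at $p$ is non-zero, and hence contains such a vector with entries in $F$. Adjusting the coefficient of the point $0$, we obtain $p=\sum_{a\in A}\mu_aa$ with $\mu_a\in F$ and $\sum\mu_a=1$. By (\ref{eq:const}),
\[
\|q-p\|^2=\sum_{a\in A}\mu_a\|q-a\|^2-\sum_{a\in A}\mu_a\|p-a\|^2\in V .
\]
So $A\cup\{p,q\}$, in which $p$ and $q$ may coincide, belongs to $\ER$. Lemma \ref{lem:onepoint} completes the proof.
\end{proof}

The negative half of the next theorem uses Hermite's trace form.

\begin{thm}\label{thm:theta}
Let $\theta$ be an irrational real, $V=\QQ+\QQ\theta$ and $R=\{\sqrt v\mid0\leq v\in V\}$. Then $\ER$ fails the amalgamation property if and only if $\theta$ is a totally real algebraic number of degree at least $3$.
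\end{thm}
\begin{proof}
Conditions (a) and (b) fail because $1,2\in R$. The set $R$ determines $V$, so we have to decide condition (c) for this $V$. If $\theta$ is quadratic, then $V$ is a field and (c) holds with $F=V$.

Suppose that $\theta$ is transcendental or has a non-real conjugate. Then some field embedding $\QQ(\theta)\to\mathbb C$ sends $\theta$ to a non-real number $\theta'$. Let $G=P+\theta Q$ be positive semidefinite, with $P$ and $Q$ rational and symmetric. The matrix $G'=P+\theta'Q$ has the same rank as $G$.

If $G'x=0$ for a complex vector $x$, then $x^*Gx=(\theta-\theta')\,x^*Qx$. Both $x^*Gx$ and $x^*Qx$ are real, so both vanish. Hence $Gx=0$, and then $Qx=Px=0$. Over $\mathbb C$ we thus have
\[
\ker G'\subseteq\ker P\cap\ker Q\subseteq\ker G .
\]
The outer spaces have equal dimension. So $\ker G=\ker P\cap\ker Q$, and (c) holds with $F=\QQ$.

Now let $\theta$ be totally real of degree $d\geq3$. A field $F$ as in (c) is contained in $V$, since $1\in V$. As $V$ is not a field, $F=\QQ$. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_d$ be the embeddings of $\QQ(\theta)$ into $\RR$ and let $b_1,\dots,b_d$ be a basis of $\QQ(\theta)$ over $\QQ$. Choose $r\in\QQ$ with $|\theta-r|<|\sigma_j\theta-r|$ for all $j\geq2$. Put
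\[
G_{kl}=\Tr(b_kb_l)-(\theta-r)\Tr\Bigl(\frac{b_kb_l}{\theta-r}\Bigr)=\sum_{j=1}^d\Bigl(1-\frac{\theta-r}{\sigma_j\theta-r}\Bigr)\sigma_j(b_k)\,\sigma_j(b_l).
\]
These entries lie in $V$. The factor in brackets is $0$ for $j=1$ and positive otherwise. So $G$ is positive semidefinite and its kernel is the non-zero space
\[
\Bigl\{x\Bigm|\sum_kx_k\sigma_j(b_k)=0\text{ for }2\leq j\leq d\Bigr\}.
\]
It contains no non-zero rational vector, because $\sigma_2$ is injective. Hence (c) fails.
\end{proof}

\section{Complete homogeneous spaces}\label{sec:complete}

The {\em age} of a metric space is the class of finite spaces which embed into it. The age of a homogeneous space has the amalgamation property. We need two general results of Sauer \cite[Theorems 2.1 and 2.2]{Sa}.
\begin{enumerate}
\item[(S1)] Let $M$ be complete and separable. Suppose that for every finite $A\subseteq M$ and every extension $A\cup\{p\}$ in the age of $M$, some point of $M$ has the same distances to the points of $A$ as $p$. Then $M$ is homogeneous.
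\item[(S2)] Complete separable homogeneous metric spaces with equal ages are isometric.
\end{enumerate}

Let $R$ satisfy the gap condition. Then $R$ is countable. We recall the standard ultrametric space over $R$, see \cite{Ng}. The points of $\BR$ are the functions $x:R\setminus\{0\}\to\omega$ for which $\{r\geq\epsilon\mid x(r)\neq0\}$ is finite for all $\epsilon>0$. The distance between distinct points $x,y$ is the largest $r$ with $x(r)\neq y(r)$.

\begin{lem}\label{lem:BR}
If $R$ satisfies the gap condition, then $\BR$ is complete, separable and homogeneous, and its age is $\HR$.
\end{lem}
\begin{proof}
A Cauchy sequence is eventually constant on $R\cap[\epsilon,\infty)$ for each $\epsilon>0$, so $\BR$ is complete. The finitely supported functions form a countable dense set.

Let $A\subseteq\BR$ be finite and non-empty, and let $A\cup\{p\}$ be ultrametric with distances in $R$, where $p\notin A$. Let $a_0\in A$ be nearest to $p$ and put $r=\de(p,a_0)$. Choose $x\in\BR$ which agrees with $a_0$ above $r$ and has $x(r)\neq a(r)$ for all $a\in A$. Then
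\[
\de(x,a)=\max\{r,\de(a_0,a)\}=\de(p,a)\qquad\text{for all }a\in A.
\]
So the age of $\BR$ is the class of finite ultrametric spaces with distances in $R$, which is $\HR$. Homogeneity follows from (S1).
\end{proof}

\begin{thm}\label{thm:complete}
Up to isometry, the closed homogeneous subspaces $M$ of $\ell_2$ which have at least two points and embed every simplex with distances in $\dist(M)$ are $\ell_2$ and the spaces $\BR$ with $R$ satisfying the gap condition.
\end{thm}
\begin{proof}
The listed spaces have these properties. For $\BR$ this follows from Lemma \ref{lem:BR}, as a separable space with Euclidean age embeds into $\ell_2$.

Conversely, let $M$ be given and $R=\dist(M)$. The age of $M$ is an $R$-class with the amalgamation property, so Theorem \ref{thm:dichotomy} applies. If $R$ satisfies the gap condition, the age of $M$ is $\HR$, and $M$ is isometric to $\BR$ by (S2).

Let $R$ be dense and let $z\in\aff M$. Then $z\in\aff A$ for a simplex $A\subseteq M$. Given $\epsilon>0$, Lemma \ref{lem:foot} yields a point $p$ with $A\cup\{p\}\in\HR$, with foot within $\epsilon$ of $z$ and with height less than $\epsilon$. The space $A\cup\{p\}$ embeds into $M$. By homogeneity some $\tilde p\in M$ has the same distances to the points of $A$ as $p$, hence the same foot and height. So $\|\tilde p-z\|<2\epsilon$.

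As $M$ is closed, it equals its closed affine hull. It contains arbitrarily large simplices, so it is isometric to $\ell_2$.
\end{proof}

\section{Examples}

\begin{example}\label{ex:finite}
No condition on configurations of bounded size can replace the 4-values condition. Fix $n$ and let $R=\{0,1,\sqrt{1+1/n}\}$. Assign values $t_{ij}=t_{ji}\in\{1,1+1/n\}$ arbitrarily to the pairs from a set of at most $n$ points. For $x\neq0$ with $\sum x_i=0$,
\[
\sum_{i\neq j}t_{ij}x_ix_j\leq-\sum_ix_i^2+\frac{n-1}{n}\sum_ix_i^2<0 .
\]
By Schoenberg's criterion \cite{Sch} this inequality says that the $t_{ij}$ are the squared distances of a simplex. So every amalgamation problem with at most $n$ points has a solution in $\HR$. Nevertheless neither $\HR$ nor $\ER$ has the amalgamation property, by Theorem \ref{thm:dichotomy}.
\end{example}

\begin{example}
The sets $\omega$ and $[0,1]$ satisfy the 4-values condition, but for them neither $\HR$ nor $\ER$ amalgamates. For $R=\{0,1,2\}$ it is $\HR$ alone that amalgamates.

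The same holds for the set $R$ of non-negative rationals. Here (a) and (b) fail because $1,2\in R$, and (c) fails because $T$ is not closed under addition. Both classes amalgamate for the set of square roots of non-negative rationals.
\end{example}

\begin{example}
Case (b) of Theorem \ref{B} occurs. Let $T$ be dense in $(0,\infty)$ and algebraically independent over $\QQ$. Take a member of $\ER$ and move one of its points to the origin. The Gram determinant of the other points is a polynomial with rational coefficients in the distinct squared distances. This polynomial is non-zero, since setting all variables equal to $1$ gives the Gram determinant of a regular simplex. So it does not vanish on elements of $T$, and $\ER=\HR$.
\end{example}

\begin{example}\label{ex:sphere}
Theorem \ref{A} does not carry over to the unit sphere. Consider the finite linearly independent sets of unit vectors whose mutual inner products are $0$ or $-\frac45$. Call two vectors adjacent in the second case.

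Two vectors adjacent to a third have inner product at least $2(\frac45)^2-1>0$. So the adjacent pairs form a matching, and clearly every matching occurs. This class has the amalgamation property: identify two new points if they have the same neighbour in the common part, and make them orthogonal otherwise. Its two positive distances $\sqrt2$ and $\sqrt{18/5}$ have ratio less than $2$.
\end{example}

\end{document}
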